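\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\epsilon}

\begin{document}

\title{A short proof of stable arithmetic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a $k$-stable subset of $\F_p^n$ has density within
$\e$ of $0$ or $1$ on every coset of some subspace whose codimension is
polynomial in $1/\e$. Conant later extended this to all finite groups, with a
subgroup of polynomial index.

We give a short proof of both theorems, consisting of one splitting procedure
and two double counts. It relies on no outside result, and in particular uses no
Fourier analysis, VC-theory, Ramsey theory or tree bound. The subgroup obtained
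has index at most $(4/\e)^{K}$, where $K=2^{2^{k-1}}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Stability, the absence of large half-graphs, comes from model theory and has
strong consequences for finite structures. Malliaris and Shelah \cite{MS} showed
that a stable graph has a regular partition into polynomially many parts in
which every pair is nearly empty or nearly complete. In the arithmetic setting,
Green's regularity lemma \cite{Green} applies to all subsets of $\F_p^n$, at the
price of a tower-type bound and some exceptional cosets. Terry and Wolf
\cite{TW} found that stability removes both of these defects.

Call a subset $A$ of an abelian group \emph{$k$-stable} if the group contains no
$a_1,\ldots,a_k$, $b_1,\ldots,b_k$ for which $a_i+b_j\in A$ holds exactly when
$i\leq j$. The purpose of this note is to give a simple proof of their main
theorem \cite[Theorem 1]{TW}, in the following form.

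\begin{theorem}[Main result]\label{thm:ff}
Let $k\geq 2$ and $\e\in(0,1)$, and put $K:=2^{2^{k-1}}$. For every prime $p$,
every $n\geq 1$ and every $k$-stable set $A\subseteq\F_p^n$, there is a subspace
$H$ of codimension at most $K\log_p(4/\e)$ such that each $g\in\F_p^n$ satisfies
\[
|(A-g)\cap H|\leq\e|H|\qquad\text{or}\qquad|H\setminus(A-g)|\leq\e|H|.
\]
\end{theorem}

Since $K\log_p(4/\e)\leq 4K/\e$, this contains the bound $O_k(\e^{-O_k(1)})$ of
\cite{TW}, where $n$ was also assumed to be large. The same argument works in any
finite group, and shows that $A$ differs from a union of cosets of $H$ in at most
$\e|H|$ elements (Theorem \ref{thm:main}).

Several proofs are already available. The original one combines a Fourier density
increment, an embedding lemma for regular pairs, a Ramsey argument for
intersections of stable sets, and Hodges's theorem \cite{Hodges} relating
half-graphs to trees. Conant, Pillay and Terry \cite{CPT} treated all finite
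groups by model theory, without explicit bounds, and Terry and Wolf \cite{TW2}
treated finite abelian groups using Bohr sets and almost-periodicity. The
simplest proof we know of is that of Conant \cite{Conant}, who was the first to
obtain polynomial index. Apart from the value of the exponent, Theorem
\ref{thm:main} is his result. As in work of Alon, Fox and Zhao \cite{AFZ}, he
studies the approximate stabilisers $\{t:|At\triangle A|\leq\eta|G|\}$, which are
large by Haussler's packing lemma \cite{Haussler}. He uses Ramsey's theorem to
show that the relation $x\in Ay\triangle Az$ is stable, and then an inductive
construction to find a scale $\eta$ at which the approximate stabiliser is a
subgroup.

We work instead with the \emph{exact} stabiliser of a slightly different set.
First, ignoring the group structure, we find a large set $X$ on which every
translate of $A$ is very nearly constant. We then let $P$ be the set of $g$ for
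which most of $gX$ lies in $A$. One double count shows that the stabiliser of $P$
has at least $|X|/2$ elements, and another that $A$ is close to a translate of
$P$.

Section \ref{sec:stability} contains the one fact about stability that we need.
The two double counts are in Section \ref{sec:regularity}, and in Section
\ref{sec:proof} we construct $X$ and finish the proof. Section \ref{sec:remarks}
compares the argument with earlier ones.

\section{Stability}\label{sec:stability}

From now on $G$ is a finite group, written multiplicatively. For $B\subseteq G$
we write $\neg B:=G\setminus B$, and $1_B$ for the indicator function of $B$. The
\emph{density} of $B$ is $|B|/|G|$.

\begin{definition}[Stable on a pair of sets]\label{def:stable}
Let $B,C,X\subseteq G$ and $\ell\geq1$. An \emph{$\ell$-ladder for $B$ in
$(C,X)$} consists of $a_1,\ldots,a_\ell\in C$ and $b_1,\ldots,b_\ell\in X$ such
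that $a_ib_j\in B$ if and only if $i\leq j$. If there is none, then $B$ is
\emph{$\ell$-stable on $(C,X)$}. We call $B$ \emph{$\ell$-stable} if it is
$\ell$-stable on $(G,G)$.\footnote{This is the definition accompanying
\cite[Theorem 1]{TW}. That paper also phrases stability in terms of the Cayley
sum graph. If loops are excluded from this graph, one need only replace $k$ by
$3k+1$. Indeed, in a ladder in an abelian group the $a_i$ are distinct, as are
the $b_j$, and $a_i=b_i$ for at most one $i$. From a $(3k+1)$-ladder one can
therefore greedily select $k$ indices among which no $a_i$ equals any $b_j$.}
\end{definition}

Stability on $(C,X)$ is clearly preserved when $X$ is replaced by a subset. For a
suitable subset it improves, provided that we cut $C$ in two. The proof, which
adds one rung to a ladder, is a standard step in passing from trees to ladders;
see \cite{Hodges}, and \cite[Lemma 4.1]{HL} for a recent variant.

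\begin{lemma}[Splitting shortens ladders]\label{lem:split}
Suppose that $B$ is $\ell$-stable on $(C,X)$, that $a\in C$, and that
$X':=\{x\in X:ax\in B\}$ is non-empty. Then $\ell\geq2$, and $C$ is the disjoint
union of two possibly empty sets $C'$ and $C''$ such that $B$ is
$(\ell-1)$-stable on $(C',X')$ and $\neg B$ is $(\ell-1)$-stable on $(C'',X')$.
\end{lemma}

\begin{proof}
Pick $b\in X'$. The pair $a,b$ is a $1$-ladder for $B$, so $\ell\geq2$. Put
\[
C':=\{c\in C:cb\notin B\},\qquad C'':=\{c\in C:cb\in B\}.
\]
If $a_1,\ldots,a_{\ell-1}$ and $b_1,\ldots,b_{\ell-1}$ formed a ladder for $B$ in
$(C',X')$, then
\[
a,a_1,\ldots,a_{\ell-1}\qquad\text{and}\qquad b,b_1,\ldots,b_{\ell-1}
\]
would form an $\ell$-ladder for $B$ in $(C,X)$, because $aX'\subseteq B$ and
$C'b\cap B=\emptyset$. If they formed a ladder for $\neg B$ in $(C'',X')$, so
that $a_ib_j\in B$ exactly when $i>j$, then
\[
a,a_{\ell-1},\ldots,a_1\qquad\text{and}\qquad b_{\ell-1},\ldots,b_1,b
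\]
would form an $\ell$-ladder for $B$ in $(C,X)$, because $aX'\subseteq B$ and
$C''b\subseteq B$. Both are impossible.
\end{proof}

\section{Regularity and goodness}\label{sec:regularity}

The following notion is due to Malliaris and Shelah \cite{MS}, and was used for
groups in \cite{TW}.

\begin{definition}[$\e$-good]\label{def:good}
A non-empty set $X\subseteq G$ is \emph{$\e$-good for $A\subseteq G$} if, for
every $g\in G$, at least one of the sets $\{x\in X:gx\in A\}$ and
$\{x\in X:gx\notin A\}$ has size at most $\e|X|$.
\end{definition}

Theorem \ref{thm:ff} asks for a large good subgroup. We now show that any good
set will do, as long as its error is small compared with its own density.
Stability plays no part here.

\begin{proposition}[Good sets yield subgroups]\label{prop:subgroup}
Let $A\subseteq G$ and $0<\theta\leq1/4$. Suppose that $X\subseteq G$ has density
$\delta>0$ and is $\theta\delta$-good for $A$. Then there are a subgroup
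$H\leqslant G$ with $|H|\geq|X|/2$ and a union $D$ of left cosets of $H$ such
that $|A\triangle D|\leq2\theta|H|$.
\end{proposition}

\begin{proof}
Put $\eta:=\theta\delta|X|$, so that $\eta|G|=\theta|X|^2$. Let $P$ be the set of
$g\in G$ such that $gx\in A$ for all but at most $\eta$ elements $x\in X$. By
goodness, for every $g\in G$ we have
\begin{equation}\label{eq:vote}
1_A(gx)=1_P(g)\quad\text{for all but at most $\eta$ elements }x\in X.
\end{equation}
Let $S$ be the subgroup $\{t\in G:Pt=P\}$, and let
$r(t):=|\{x\in X:tx\in X\}|$.

We claim that $r(t)>2\eta$ implies $t\in S$. Given any $g\in G$, apply
\eqref{eq:vote} to $gt$ and to $g$. Among the $r(t)$ elements $x$ with
$x,tx\in X$, at most $\eta$ have $1_A(gtx)\neq1_P(gt)$, and at most $\eta$ have
$1_A(gtx)\neq1_P(g)$. Some $x$ has neither property, so $1_P(gt)=1_P(g)$. As $g$
was arbitrary, the claim follows. Counting pairs of elements of $X$ by their
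quotient now gives
\[
|X|^2=\sum_{t\in G}r(t)\leq|S||X|+2\eta|G|\leq|S||X|+\tfrac12|X|^2,
\]
and hence $|S|\geq|X|/2$.

Next, count the pairs $(g,x)\in G\times X$ with $1_A(gx)\neq1_P(g)$. By
\eqref{eq:vote},
\[
\sum_{x\in X}|A\triangle Px|\leq\eta|G|=\theta|X|^2,
\]
so some $x\in X$ has $|A\triangle Px|\leq\theta|X|\leq2\theta|S|$. Take $D:=Px$
and $H:=x^{-1}Sx$. Then $|H|=|S|$ and $DH=PSx=D$, as required.
\end{proof}

\section{Finding a good set by repeated splitting}\label{sec:proof}

If a set is not good, then some translate of $A$ cuts it into two fairly large
pieces, and we may pass to either one. Lemma \ref{lem:split} tells us which piece
to keep so that the process ends quickly.

\begin{proposition}[Stable sets admit large good sets]\label{prop:good}
Let $A\subseteq G$ be $k$-stable, let $\theta\in(0,1)$, and put
$K:=2^{2^{k-1}}$. Then some $X\subseteq G$, of density $\delta$ say, is
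$\theta\delta$-good for $A$ and satisfies $\theta\delta\geq\theta^K$.
\end{proposition}

\begin{proof}
After $m$ steps we shall have a set $X$ of density $\delta$, a partition of $G$
into possibly empty classes $C_0,\ldots,C_m$, and positive integers
$\ell_0,\ldots,\ell_m$, such that
\begin{enumerate}[(i)]
\item for each $i$, either $A$ or $\neg A$ is $\ell_i$-stable on $(C_i,X)$;
\item $2^{\ell_0}+\cdots+2^{\ell_m}=2^k$;
\item $\theta\delta\geq\theta^{2^m}$.
\end{enumerate}
For $m=0$, take $X=C_0=G$ and $\ell_0=k$.

If $X$ is $\theta\delta$-good, we stop. Otherwise there is $a\in G$ for which
both $\{x\in X:ax\in A\}$ and $\{x\in X:ax\notin A\}$ have density greater than
$\theta\delta^2$. Let $C_i$ be the class containing $a$, and choose
$B\in\{A,\neg A\}$ that is $\ell_i$-stable on $(C_i,X)$. Replace $X$ by
$X':=\{x\in X:ax\in B\}$, and replace $C_i$ by the two classes from Lemma
\ref{lem:split}, assigning to each of them the integer $\ell_i-1\geq1$.

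Property (i) holds for the two new classes by the lemma, and for the others
because $X'\subseteq X$. The sum in (ii) is unchanged. The density $\delta'$ of
$X'$ satisfies $\theta\delta'>(\theta\delta)^2\geq\theta^{2^{m+1}}$, which is
(iii).

By (ii) we always have $2(m+1)\leq2^k$. The process therefore stops with
$m<2^{k-1}$, and then (iii) gives $\theta\delta\geq\theta^K$.
\end{proof}

Together, the two propositions give the general form of the result.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\geq2$ and $\e\in(0,1)$, and put $K:=2^{2^{k-1}}$. If $A$ is a $k$-stable
subset of a finite group $G$, then there are a subgroup $H\leqslant G$ of index
at most $(4/\e)^K$ and a union $D$ of left cosets of $H$ such that
$|A\triangle D|\leq\e|H|$. In particular, $H$ is $\e$-good for $A$.
\end{theorem}

\begin{proof}
Put $\theta:=\e/4$, take $X$ from Proposition \ref{prop:good}, and apply
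Proposition \ref{prop:subgroup}. Then $|A\triangle D|\leq\e|H|$, and $H$ has
index at most $2/\delta\leq1/(\theta\delta)\leq\theta^{-K}$. Every coset $gH$ is
either disjoint from $D$ or contained in it, so one of $gH\cap A$ and
$gH\setminus A$ lies in $A\triangle D$. Thus $H$ is $\e$-good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
Apply Theorem \ref{thm:main} to the additive group $\F_p^n$. A subgroup of index
at most $(4/\e)^K$ is a subspace of codimension at most $K\log_p(4/\e)$, and its
$\e$-goodness is the required conclusion.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Both halves of the argument have antecedents. Splitting until a good set appears
is the method of Malliaris and Shelah \cite{MS}. They follow both pieces of every
split, and bound the height of the resulting tree by Hodges's theorem; this would
also give Proposition \ref{prop:good}, with a larger $K$. By following a single
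piece, chosen by Lemma \ref{lem:split}, we avoid the tree and replace Hodges's
theorem by the identity (ii). Letting the error depend on the size of the
structure being found is also a familiar device, used for stable sets in
\cite{CPT,Conant} and for stable graphs in \cite{CT}. The set $P$ is a finite
counterpart of a generic type, and $S$ of its stabiliser, so Proposition
\ref{prop:subgroup} may be seen as an elementary substitute for the stable group
theory in \cite{CPT}.

The saving over \cite{TW} comes from introducing the subgroup only once, at the
end. No subspaces have to be carried through the iteration, and we never need to
know that intersections of stable sets are stable. The saving over \cite{Conant}
comes from passing from $A$ to $P$. An exact stabiliser is automatically a
subgroup, so there is no need to search for a gap among approximate stabilisers,
or to prove stability of an auxiliary relation. Its size comes from one double
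count, so no packing bound is needed either.

The simpler proof also gives a smaller exponent: \cite{Conant} records
$k^{2^{2^{2k}}}$ where we have $2^{2^{k-1}}$. This is still one exponential
larger than the exponent for graphs in \cite{MS}, because the density of $X$ may
be squared at each step, and we make no claim that it is optimal. Finally, as in
the polynomial bound of \cite{Conant}, the subgroup $H$ is not asserted to be
normal when $G$ is non-abelian.

\end{document}
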